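\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\oh}{\overline{h}}
\newcommand{\ok}{\overline{k}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[Walls and trees]{From wall spaces to products of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that when a group without non-abelian free subgroups acts on a space with walls, either infinitely many walls pairwise cross or the action is virtually modelled on a finite product of trees. This extends the Tits alternative to CAT(0) cube complexes in which every family of pairwise crossing hyperplanes is finite. For finitely generated groups the crossing family can be chosen with linear growth, and this is optimal.
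\end{abstract}
\maketitle

\section*{Introduction}
A proper action of a group on a space with walls gives rise to a proper action on a CAT(0) cube complex, whose dimension is the supremum of the sizes of the families of pairwise crossing walls, see \cite{CN} and \cite{Ni}. Combining this with \cite{CR}, Chatterji and Niblo proved in \cite[Theorem 1]{CN} that if the stabilisers are uniformly bounded and the group has an amenable subgroup of super-polynomial growth, then these families are arbitrarily large. They asked whether some a-T-menable group has no proper action on a wall space at all. Haglund \cite{Hg} found such groups, and there is even an infinite finitely generated amenable group all of whose actions on wall spaces have bounded orbits \cite{MNZ}.

The theorem of Chatterji and Niblo has since been absorbed by the Tits alternative for finite dimensional cube complexes, due to Sageev and Wise \cite{SW}. By work of Caprace and Sageev \cite{CS} and of Caprace \cite[Appendix]{CFI}, a group with no non-abelian free subgroup acting on such a complex is virtually (locally elliptic)-by-(free abelian), see \cite[Theorem 2.10]{Ge}. Fioravanti \cite{Fi} extended the theory to median spaces of finite rank. All these results assume a bound on the size of the crossing families, so the most they can yield is that no such bound exists. This leaves the following question:
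\begin{center}\emph{Must infinitely many walls pairwise cross, and how far\\ does one have to go to find $n$ of them?}\end{center}
Arbitrarily large families do not in general give an infinite one, even for proper actions of finitely generated groups (Example~\ref{raag}). We prove the following.

\begin{thm}\label{principal}
Let $G$ act on a space with walls, and assume that there is a uniform bound on the orders of the subgroups having bounded orbits. Let $H\le G$ be a subgroup which has no non-abelian free subgroup and is not virtually $\Z^k$ for any $k\ge0$. Then there is an infinite family of pairwise crossing walls.

If $H$ is finitely generated, the family can be taken of the form $\gamma_1\oh,\gamma_2\oh,\dots$, where $\gamma_j\in H$ has word length $O(j)$. In particular the number of pairwise crossing walls cutting a ball of radius $R$ grows at least linearly in $R$.
\end{thm}

Thus the Tits alternative of \cite{SW} holds as soon as each crossing family is finite. The linear bound is attained by $\Z\wr\Z$ (Example~\ref{wreath}), and one cannot ask for an infinite cube in the dual complex (Example~\ref{thompson}).

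For a proper action, our hypothesis says that the finite subgroups have bounded order, or equivalently that the stabilisers in the dual cube complex are uniformly bounded. This is how the hypothesis of \cite{CN} has to be read (Example~\ref{lamp}). It cannot be dropped, as is shown in \cite{CN} by Mozes' example of $PGL_2(F_p[t,t^{-1}])$ acting on a product of two trees. Our second result says that products of trees account for every exception.

\begin{thm}\label{trees}
For a group $G$ with no non-abelian free subgroup, the following are equivalent.
\begin{itemize}
\item[(i)] $G$ acts properly on a space with walls in which every family of pairwise crossing walls is finite.
\item[(ii)] $G$ acts properly on a finite dimensional CAT(0) cube complex.
\item[(iii)] $G$ acts properly on a finite product of trees, possibly permuting the factors.
\end{itemize}
Suppose that $G$ is finitely generated. If these conditions fail, then every proper action of $G$ on a space with walls has a crossing family $\gamma_1\oh,\gamma_2\oh,\dots$ with $|\gamma_j|=O(j)$. If $G$ acts properly on a CAT(0) cube complex of dimension $n$, then a finite index subgroup acts properly on a product of at most $n$ trees.
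\end{thm}

As far as we know, the passage from (ii) to (iii) is itself new. Both theorems follow from Theorem~\ref{structure}, which applies to an arbitrary action of an arbitrary group and compares the wall metric on an orbit with the metric of a product of trees.

\medskip

The closest earlier result that we know in infinite dimension is due to Genevois, Lonjou and Urech \cite{GLU}: a finitely generated group of elliptic isometries of a CAT(0) cube complex without infinite cubes has a fixed point. Finiteness of crossing families appears as a hypothesis in Hagen's work \cite{Ha} on the simplicial boundary. Several of our tools are borrowed. Flipping, double skewering and the ping-pong argument come from \cite{CS}, and our way of obtaining the flips is a version of Roller minimality \cite{Fi}. Shifted half-spaces were studied by Roller \cite{Ro}. The directions and characters of Section~\ref{construction} are modelled on the boundary sets of \cite{Ha} and on their use in \cite[Appendix]{CFI}. The main new steps are Lemmas~\ref{directed} and~\ref{below}, which take the place of the bound on the dimension, and the trees of Lemma~\ref{tree}.

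\section{Basic definitions}\label{basics}
We use the notation of \cite{CN}. A \emph{space with walls} is a set $Y$ together with a family $\cH$ of non-empty subsets, the \emph{half-spaces}, which is closed under $h\mapsto h^c=Y\setminus h$ and satisfies the \emph{finite interval condition}: given $p,q\in Y$, only finitely many half-spaces contain $q$ but not $p$. This condition implies that a strictly decreasing sequence of half-spaces has empty intersection, and that a strictly increasing one has union $Y$.

A \emph{wall} is a pair $\oh=\{h,h^c\}$, and $W$ is the set of walls. A wall \emph{cuts} a subset of $Y$ if it separates two of its points. Two walls \emph{cross} if each side of one meets each side of the other, and we then also say that their sides cross. A \emph{crossing family} is a set of pairwise crossing walls, and $I(W)$ is the supremum of the sizes of the finite crossing families. Two half-spaces are \emph{nested} if one contains the other. An \emph{admissible section} is a choice of one side of each wall such that any two chosen sides meet. We identify it with the set $\Sigma\subseteq\cH$ of chosen sides.

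The number of walls separating $p$ from $q$ is denoted by $d(p,q)$. Group actions on $Y$ are assumed to preserve $\cH$, and an action of $G$ is \emph{proper} if $\{g\in G\mid d(p,gp)\le R\}$ is finite for all $p$ and $R$. The vertex set of a CAT(0) cube complex is a space with walls, one for each hyperplane. In that case $d$ is the edge path metric and $I(W)$ is the dimension.

Let $G$ be finitely generated, with word length $|\cdot|$. A \emph{linear family} for $G$ is an infinite sequence of pairwise crossing walls
$$\gamma_1\oh,\ \gamma_2\oh,\ \dots\qquad\hbox{with }\gamma_j\in G\hbox{ and }|\gamma_j|=O(j).$$
The notion does not depend on the generating set, and a linear family for a finitely generated subgroup is a linear family for $G$. If $\oh$ separates $y$ from $z$, then $\gamma_j\oh$ separates $\gamma_jy$ from $\gamma_jz$, and these points are at distance $O(j)$ from any given $p\in Y$. So there is $\varepsilon>0$ such that, for large $R$, the ball of radius $R$ about $p$ is cut by at least $\varepsilon R$ members of the family.

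A crossing family of the form $\{g^j\oh\mid j\in\Z\}$, with $\oh$ crossing $g^j\oh$ for all $j\ge1$, will be called \emph{cyclic}. It contains a linear family. We shall also use the following remark. If a point $z$ of some $G$-set has an infinite orbit, then there are $\gamma_j\in G$ with $|\gamma_j|\le j$ such that the points $\gamma_jz$ are distinct. Indeed, the Schreier graph of the orbit is infinite, connected and locally finite, so it has a vertex at each distance from $z$.

\section{Invariant sections}\label{sections}
In finite dimension, a group without non-abelian free subgroups virtually fixes a point of the Roller compactification, that is, an admissible section. We show here that this remains true when crossing families are merely finite. The finite interval condition plays no part in this section.

\begin{thm}\label{section}
Let $G$ act on a set $Y$, preserving a family $\cH$ of non-empty subsets which is closed under complements. Then at least one of the following holds.
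\begin{itemize}
\item[(a)] There are $u,v\in G$ and $q\in Y$ such that, for every reduced word $w$ in $u,v$, at least $|w|$ walls separate $q$ from $wq$. In particular $\langle u,v\rangle$ is free of rank two.
\item[(b)] There is an infinite crossing family. If $G$ is finitely generated and has finitely many orbits in $\cH$, there is a linear family.
\item[(c)] A finite index subgroup of $G$ preserves an admissible section.
\end{itemize}
\end{thm}

We first orient invariantly as many walls as possible, and then study the remaining ones. By Zorn's lemma there is a maximal $G$-invariant set $\cP\subseteq\cH$, possibly empty, whose members pairwise meet. Put
$$\cK=\{h\in\cH\mid h\notin\cP\hbox{ and }h^c\notin\cP\}.$$
This set is $G$-invariant and closed under complements.

\begin{lemma}\label{flip}
Every $h\in\cK$ meets every member of $\cP$, and there is $g\in G$ with $gh\subseteq h^c$. If $h,k\in\cK$ and $k\subseteq h$, then there is $g\in G$ with $gh\subseteq k$.
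\end{lemma}
\begin{proof}
By maximality, a half-space containing a member of $\cP$ belongs to $\cP$. As $h^c\notin\cP$, it follows that $h$ meets every member of $\cP$, and so do its translates. If $h$ also met all its translates, the orbit $Gh$ could be added to $\cP$. This proves the first statement. For the second, choose $g_1,g_2$ with $g_1h\subseteq h^c$ and $g_2k^c\subseteq k$. Since $h^c\subseteq k^c$ we get $g_2g_1h\subseteq k$.
\end{proof}

\begin{lemma}\label{pingpong}
If $\cK$ has three pairwise disjoint members, then (a) holds.
\end{lemma}
\begin{proof}
Let $h_1,\dots,h_n\in\cK$ be pairwise disjoint and choose $g$ with $gh_n^c\subseteq h_n$. The $2n-2$ half-spaces $h_i$ and $gh_i$, for $i<n$, are again pairwise disjoint. Starting from $n=3$ we therefore obtain five pairwise disjoint members of $\cK$. Call four of them $h_u,h_{u^{-1}},h_v,h_{v^{-1}}$ and take $q$ in the fifth. Lemma~\ref{flip} gives $u,v\in G$ such that
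$$s\,(h_{s^{-1}})^c\subseteq h_s$$
for $s=u,v$. Taking complements, the same holds for $s=u^{-1},v^{-1}$.

Let $w=s_1\cdots s_m$ be reduced and put $k_i=s_1\cdots s_{i-1}h_{s_i}$. We have $h_{s_{i+1}}\subsetneq(h_{s_i^{-1}})^c$, the inclusion being strict because of $q$. Hence $k_1\supsetneq\dots\supsetneq k_m$. Since $q\notin k_1$ and $wq\in k_m$, these $m$ half-spaces separate $q$ from $wq$.
\end{proof}

For the rest of the section we assume that (a) and (b) fail. So no three members of $\cK$ are pairwise disjoint, and there is no cyclic family.

\begin{lemma}\label{directed}
If $a,b,h\in\cK$ and $a,b\subseteq h$, then $a\cap b$ contains a member of $\cK$.
\end{lemma}
\begin{proof}
Choose $g$ with $gh\subseteq b$. For $j\ge1$ we then have $g^ja\subseteq g^jh\subseteq b\subseteq h$. The complements of $a$ and $g^ja$ meet, since both contain $h^c$. The half-spaces $a$ and $g^ja$ meet as well, since otherwise $a$, $g^ja$ and $h^c$ would be pairwise disjoint. Hence $a$ and $g^ja$ either cross or are nested. There being no cyclic family, they are nested for some $j\ge1$, and the smaller of the two lies in $a\cap b$.
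\end{proof}

\begin{proof}[Proof of Theorem~\ref{section}]
For $h,k\in\cK$ write $h\approx k$ if $h\cap k$ contains a member of $\cK$. This is a $G$-invariant equivalence relation: if $a\subseteq h\cap k$ and $b\subseteq k\cap l$, then Lemma~\ref{directed} gives a member of $\cK$ inside $a\cap b\subseteq h\cap l$. Nested half-spaces are equivalent, and $h\not\approx h^c$. If $a\subseteq h\cap k$, then $h^c\approx a^c\approx k^c$. So the classes come in pairs $\{D,D^c\}$ with $D\ne D^c$, and each wall with sides in $\cK$ determines such a pair. Two walls which do not cross have nested sides, so walls determining different pairs cross.

If there were infinitely many pairs, there would be an infinite crossing family. If moreover $G$ is finitely generated with finitely many orbits in $\cH$, then the pair determined by some wall $\oh$ would have an infinite orbit, and the remark ending Section~\ref{basics} would give a linear family $\gamma_j\oh$. So there are finitely many classes, and a finite index subgroup $G_0$ preserves each of them.

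Choose one class from each pair and let $\cQ$ be the union of the chosen classes. If $h,k\in\cQ$ were disjoint, then $h\subseteq k^c$ would give $h\approx k^c$, and both classes of a pair would have been chosen. So the members of $\cQ$ pairwise meet, and they meet those of $\cP$ by Lemma~\ref{flip}. Thus $\cP\cup\cQ$ is a $G_0$-invariant admissible section.
\end{proof}

\section{The construction of the trees}\label{construction}
A group fixing a point at infinity of a finite dimensional cube complex virtually has Busemann characters with locally elliptic kernel, see \cite[Appendix]{CFI}. We will obtain such characters without a bound on the dimension, and realise each of them as the height function of a tree. The precise statement is the following.

\begin{thm}\label{structure}
Let $G$ act on a space with walls $Y$ and let $p\in Y$. Then at least one of the following holds.
\begin{itemize}
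\item[(a)] There are a free subgroup $F\le G$ of rank two and a point $q\in Y$ with $d(q,wq)\ge|w|$ for all $w\in F$, the length being taken in a basis of $F$.
\item[(b)] There is an infinite crossing family. If $G$ is finitely generated, there is a linear family.
\item[(c)] A finite index subgroup $G_0$ acts on finitely many trees $T_1,\dots,T_n$, where $0\le n\le I(W)$, fixing an end of each. There are vertices $v_i\in T_i$ and a constant $C$ such that $\ell(g)=\sum_id_{T_i}(v_i,gv_i)$ satisfies
$$\frac{\ell(g)}{C}-C\ \le\ d(p,gp)\ \le\ C\,\ell(g)+\rho(g)\qquad(g\in G_0),$$
where the function $\rho$ is bounded on every finitely generated subgroup of $G_0$.
\end{itemize}
\end{thm}

We will sort the half-spaces of an invariant section into finitely many ``directions'', build a tree from each direction, and show that the half-spaces left over only contribute to $\rho$.

Assume that (a) and (b) fail. If $G$ is finitely generated, we discard the walls which do not cut $Gp$. This does not change $d$ on $Gp$, and if no wall remains then (c) holds with $n=0$. Each remaining wall is a translate of a wall separating $p$ from $sp$ for some generator $s$, so they form finitely many orbits. We are thus in one of two cases:
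\begin{itemize}
\item[(A)] there is no infinite crossing family;
\item[(B)] $G$ is finitely generated, has finitely many orbits of walls, and has no linear family.
\end{itemize}
Both conditions pass to finite index subgroups. Both imply that no finitely generated subgroup has a linear family, and in particular that there is no cyclic family. By Theorem~\ref{section} we may replace $G$ by a finite index subgroup and assume that it preserves an admissible section $\Sigma$. Put
$$M=\{h\in\Sigma\mid p\notin h\}.$$
Then $gM=\{h\in\Sigma\mid gp\notin h\}$, so that
\begin{equation}\label{dist}
d(p,gp)=|M\sd gM|.
\end{equation}
Two members of $M$ meet, and their complements share the point $p$. Hence \emph{two members of $M$ which are not nested cross}.

Say that $g$ \emph{shifts} $h\in\Sigma$ if $g^mh\subsetneq h$ for some $m\ge1$. In that case $g^jh\in M$ and $g^{-j}h\notin M$ for all large $j$, as one sees by applying the finite interval condition to each residue class of $j$ modulo $m$.

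\begin{lemma}\label{orbits}
Let $g\in G$. Only finitely many infinite $\langle g\rangle$-orbits in $\Sigma$ meet $M$. If one of them has infinitely many members in $M$, then its members are shifted by $g$ or by $g^{-1}$.
\end{lemma}
\begin{proof}
Let $h\in\Sigma$ have an infinite orbit. If exactly one of $g^jh$ and $g^{j+1}h$ lies in $M$, then $g^{j+1}h\in M\sd gM$. This happens for only finitely many $j$. Suppose that infinitely many $g^jh$ lie in $M$. Then $M$ contains $g^jh$ for all large $j$, or $g^{-j}h$ for all large $j$. So for each $m\ge1$ the half-spaces $h$ and $g^mh$ can be translated simultaneously into $M$, and hence they cross or are nested. As there is no cyclic family, they are nested for some $m$, which proves the second statement.

In particular no infinite orbit is contained in $M$. An infinite orbit meeting $M$ therefore contains a member of the finite set $M\sd gM$.
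\end{proof}

For $h\in\Sigma$, let $U(h)=\{k\in\Sigma\mid k\subseteq h\}$. Note that $gU(h)=U(gh)$.

\begin{lemma}\label{below}
Suppose that $h\in\Sigma$ and $gh\subsetneq h$. Then $g$ shifts every member of $U(h)$, the set $U(h)$ meets only finitely many $\langle g\rangle$-orbits, and $U(h)\setminus U(gh)$ is finite.
\end{lemma}
\begin{proof}
Let $k\in U(h)$. Since $g^jk\subseteq g^jh$, we have $g^jk\in M$ for all large $j$. If $k\subseteq g^mk$ for some $m\ge1$, then $k\subseteq g^{jm}k\subseteq g^{jm}h$ for all $j\ge0$. This is impossible, because $k$ is non-empty and the $g^{jm}h$ have empty intersection. So the orbit of $k$ is infinite and $g^{-1}$ does not shift $k$. The first two statements now follow from Lemma~\ref{orbits}. Finally $gU(h)\subseteq U(h)$, so each orbit has at most one member in $U(h)\setminus gU(h)$.
\end{proof}

Let $E$ be the set of members of $\Sigma$ which are shifted by some element of $G$. For $h,k\in E$ write $h\sim k$ if $U(h)\sd U(k)$ is finite. This is a $G$-invariant equivalence relation, and we call its classes \emph{directions}. Lemma~\ref{below} has two consequences.
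\begin{itemize}
\item[(D1)] If $gh\subsetneq h$, then $gh\sim h$. Thus two nested members of one $G$-orbit in $E$ have the same direction. Also every direction contains a strictly decreasing sequence, and so meets $M$.
\item[(D2)] If $h\in E$, then $U(h)$ is contained in finitely many directions.
\end{itemize}
To see (D2), choose $g$ with $gh\subsetneq h$. Each of the finitely many $\langle g\rangle$-orbits meeting $U(h)$ splits, for some $m$, into $m$ chains which are $\langle g^m\rangle$-orbits, and each chain lies in one direction by (D1).

\begin{lemma}\label{finite}
The number $n$ of directions is finite, and $n\le I(W)$.
\end{lemma}
\begin{proof}
Suppose that there are infinitely many directions. In case (A), choose $h_1,h_2,\ldots\in M$ in distinct directions. Each $h_i$ contains only finitely many of the others by (D2), and is contained in only finitely many by the finite interval condition. We can therefore extract an infinite subsequence in which no two terms are nested. This is a crossing family, a contradiction.

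In case (B), some direction $L$ has an infinite orbit. Choose $\gamma_j$ with $|\gamma_j|\le j$ such that the $\gamma_jL$ are distinct. Take $h\in L\cap M$ and $g$ with $gh\subsetneq h$, and put $m_j=d(p,\gamma_j^{-1}p)=O(j)$. The point $\gamma_j^{-1}p$ is not in $g^{m_j}h$, for otherwise the $m_j+1$ half-spaces $h,gh,\dots,g^{m_j}h$ would all separate it from $p$. Hence $\gamma_jg^{m_j}h\in M\cap\gamma_jL$. By (D1) no two of these half-spaces are nested, so they pairwise cross. Since $|\gamma_jg^{m_j}|=O(j)$ we have found a linear family, again a contradiction.

Now order the directions by setting $L\le L'$ if $U(h)\setminus U(h')$ is finite for $h\in L$ and $h'\in L'$. This is a partial order, so we can number them $L_1,\dots,L_n$ in such a way that $L_j\not\le L_i$ whenever $i<j$. Going far enough along a strictly decreasing sequence in $L_j$, choose successively $h_j\in L_j\cap M$ containing none of $h_1,\dots,h_{j-1}$. For $i<j$ we also have $h_j\not\subseteq h_i$, because $L_j\not\le L_i$. So $h_1,\dots,h_n$ pairwise cross.
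\end{proof}

Let $G_0$ be the finite index subgroup preserving each direction. For a direction $L$ and $g\in G_0$ put
$$\Delta_L(g)=L\cap(M\sd gM),$$
and note that $\Delta_L(g^{-1})=g^{-1}\Delta_L(g)$.

\begin{lemma}\label{tree}
For each direction $L$ there are an action of $G_0$ on a tree $T$ fixing an end, a vertex $v$ and a constant $C$ such that, for all $g\in G_0$,
$$\frac{d_T(v,gv)}{C}-C\ \le\ |\Delta_L(g)|\ \le\ C\,d_T(v,gv).$$
\end{lemma}
\begin{proof}
We begin with a height function. For $h,k\in L$ let
$$[h,k]=|U(h)\setminus U(k)|-|U(k)\setminus U(h)|.$$
This is the sum of the values of the finitely supported function $1_{U(h)}-1_{U(k)}$, so $[h,k]+[k,l]=[h,l]$. Also $[gh,gk]=[h,k]$. Fix $h_0\in L\cap M$ and put $\beta(k)=[h_0,k]$ and $\chi(g)=[h_0,gh_0]$. Then
\begin{equation}\label{height}
\beta(gk)=\beta(k)+\chi(g)\qquad(g\in G_0,\ k\in L),
\end{equation}
so $\chi:G_0\to\Z$ is a homomorphism. If $k\subsetneq h$ in $L$, then $\beta(k)>\beta(h)$.

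Next we describe $L\cap M$. Passing to a power of an element which shifts $h_0$, we find $t\in G_0$ with $th_0\subsetneq h_0$. Then $\chi(t)>0$. By \eqref{height}, all the $\langle t\rangle$-orbits in $L$ are infinite and $t^{-1}$ shifts no member of $L$. By Lemma~\ref{orbits}, only finitely many of these orbits meet $M$, and those with infinitely many members in $M$ are shifted by $t$. After replacing $t$ by a power, $L\cap M$ is thus the union of a finite set and of a finite, non-zero number of chains
$$k_i\supsetneq tk_i\supsetneq t^2k_i\supsetneq\cdots.$$
Along each chain $\beta$ increases in steps of $\chi(t)$. Adding a constant to $\beta$, which does not affect \eqref{height}, we may assume that $\beta\ge0$ on $L\cap M$. The description also gives a constant $A\ge1$ such that:
\begin{itemize}
\item[(i)] $\beta$ takes each value at most $A$ times on $L\cap M$;
\item[(ii)] for $x\ge0$, at least $x/A-A$ members of $L\cap M$ satisfy $\beta<x$;
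\item[(iii)] each $k\in L\cap M$ is contained in at least $\beta(k)/A-A$ members of $L\cap M$.
\end{itemize}

The vertices of $T$ are the pairs
$$x(g,m)=\bigl(m,\ \{k\in L\cap gM\mid\beta(k)\ge m\}\bigr),$$
where $g\in G_0$ and $m\ge\chi(g)$ is an integer, called the height of the vertex. We join $x(g,m)$ to $x(g,m+1)$. The second of these pairs is determined by the first, so every vertex has exactly one higher neighbour. There is then no cycle, since a lowest vertex of a cycle would have two. As $gM\sd g'M$ is finite, $x(g,m)=x(g',m)$ for large $m$. Hence $T$ is a tree, and all the ascending rays define the same end. The group $G_0$ acts by $g(m,S)=(m+\chi(g),gS)$, that is, $g\,x(g',m)=x(gg',m+\chi(g))$, and it fixes this end.

Let $v=x(1,0)$, so that $gv=x(g,\chi(g))$, and write $\Delta=\Delta_L(g)$. The ascending rays from $v$ and $gv$ first meet at height $r$, where $r$ is the least integer such that $r\ge\max(0,\chi(g))$ and $\beta<r$ on $\Delta$. Therefore
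$$d_T(v,gv)=r+(r-\chi(g)).$$
We have $0\le\beta<r$ on $\Delta\cap M$ and $\chi(g)\le\beta<r$ on $\Delta\cap gM$. So (i) gives $|\Delta|\le A\,d_T(v,gv)$.

For the other inequality put $B=A(|\Delta|+A)$. The members of $L\cap M$ with $\beta<\chi(g)$ are not in $gM$, so they lie in $\Delta$, and (ii) gives $\chi(g)\le B$. If $k\in\Delta\cap M$ then $gp\in k$, so every member of $L\cap M$ containing $k$ lies in $\Delta$, and (iii) gives $\beta(k)\le B$. The same two arguments applied to $g^{-1}$ give $-\chi(g)\le B$, and $\beta(k)-\chi(g)\le B$ for $k\in\Delta\cap gM$. Hence $r\le 2B+1$ and $d_T(v,gv)\le5B+2$.
\end{proof}

It remains to deal with the half-spaces which are never shifted. Put
$$\rho(g)=|(M\sd gM)\setminus E|.$$

\begin{lemma}\label{rest}
The function $\rho$ is bounded on every finitely generated subgroup $K\le G_0$.
\end{lemma}
\begin{proof}
Let $S$ be a finite symmetric generating set of $K$ and let $O\subseteq\Sigma\setminus E$ be a $K$-orbit. If $O$ is contained in $M$ or disjoint from $M$, it contributes nothing to $\rho$ on $K$. Otherwise $O$ meets the finite set $\bigcup_{s\in S}(M\sd sM)$, so only finitely many orbits contribute. Each contributes at most $2|O\cap M|$, and it suffices to show that $O\cap M$ is finite.

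Suppose not. In the Schreier graph of $O$ only finitely many edges leave $O\cap M$. The subgraph spanned by $O\cap M$ therefore has finitely many components, and one of them is infinite. By K\"onig's lemma it contains an infinite simple path $h,\gamma_1h,\gamma_2h,\dots$, with $\gamma_j\in K$ and $|\gamma_j|\le j$. No two distinct members of $O$ are nested, since $O$ is disjoint from $E$. So this path gives a linear family for $K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
By \eqref{dist} we have $d(p,gp)=\rho(g)+\sum_L|\Delta_L(g)|$ for $g\in G_0$, where $L$ runs over the directions. Lemmas~\ref{finite}, \ref{tree} and~\ref{rest} now give (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{principal}]
Apply Theorem~\ref{structure} to $H$. Alternative (a) is excluded and (b) is the desired conclusion, so suppose that (c) holds for a finite index subgroup $H_0$. The changes in height in the trees define a homomorphism $H_0\to\Z^n$, with kernel $N$ say. An element of $N$ fixes all but finitely many vertices of the ray from $v_i$ to the fixed end of $T_i$. So a finitely generated subgroup of $N$ fixes a vertex in each tree, and by (c) it has bounded orbits in $Y$. The finitely generated subgroups of $N$ thus have uniformly bounded order, and $N$ is finite. Hence $H_0$ is finite-by-$\Z^k$ for some $k\le n$. Such a group is virtually $\Z^k$, contrary to the hypothesis.
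\end{proof}

\begin{proof}[Proof of Theorem~\ref{trees}]
Clearly (iii) implies (ii) and (ii) implies (i). Consider a proper action of $G$ with no infinite crossing family or, if $G$ is finitely generated, with no linear family. Then alternative (c) of Theorem~\ref{structure} holds. If $G$ is finitely generated then so is $G_0$, and $\rho$ is bounded. In that case $G_0$ acts properly on $T_1\times\dots\times T_n$, with $n\le I(W)$.

In general $G_0$ is countable by properness, so it is the union of finitely generated subgroups $K_0\le K_1\le\cdots$. Let $T_0$ be the tree with vertex set $\bigsqcup_jG_0/K_j$, in which $gK_j$ is joined to $gK_{j+1}$. The elements moving the vertex $K_0$ by at most $2j$ lie in $K_j$, where $\rho$ is bounded. It follows from (c) that $G_0$ acts properly on $T_0\times\dots\times T_n$.

In both cases the induced action of $G$ on the product of $[G:G_0]$ copies of this space is proper, so (iii) holds. This proves all the assertions.
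\end{proof}

\section{Examples}
The first two examples use standard walls on wreath products, compare \cite{CSV}.

\begin{ex}\label{lamp}
Let $A$ be a non-trivial abelian group and let $G=A\wr\Z$ act on $Y=G$ by left multiplication. We write its elements as pairs $(f,m)$, with $f:\Z\to A$ finitely supported and $m\in\Z$. For $j\in\Z$ and finitely supported $\varphi$, take as half-spaces the sets
\begin{align*}
&\{(f,m)\mid m\le j,\ f(i)=\varphi(i)\hbox{ for all }i>j\},\\
&\{(f,m)\mid m\ge j,\ f(i)=\varphi(i)\hbox{ for all }i\le j\}
\end{align*}
and their complements. Two sets of the same type are nested or disjoint, so $I(W)\le2$. The distance from the identity to $(f,m)$ is $(2r-m)+(m-2r')$, where $r\ge\max(0,m)$ is least and $r'\le\min(0,m)$ is greatest such that $f$ is supported in $(r',r]$. If this distance is at most $R$, then $|m|\le R$ and $f$ is supported in $[-R,R]$.

For finite $A$ the action is therefore proper, and $G$ is amenable of exponential growth. The stabilisers of the points of $Y$ are trivial. So it is the stabilisers in the dual cube complex, and not those in $Y$, which must be bounded in Theorem~\ref{principal} and in \cite[Theorem 1]{CN}.
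\end{ex}

\begin{ex}\label{wreath}
Take $A=\Z$ in Example~\ref{lamp}, and add the walls with sides $\{(f,m)\mid f(i)>c\}$ for $i,c\in\Z$. They contribute $\sum_i|f(i)|$ to the distance from the identity, so the action of $\Z\wr\Z$ is now proper. This group is torsion-free, solvable and not virtually abelian, and Theorem~\ref{principal} applies. A new wall can cut the ball of radius $R$ about the identity only if $|i|\le R$, and two new walls with the same $i$ do not cross. So a crossing family cutting this ball has at most $2R+3$ members, and the linear bound is optimal.
\end{ex}

\begin{ex}\label{thompson}
Thompson's group $F$ has no non-abelian free subgroup \cite{BS} and is not virtually abelian. It acts freely on a locally finite CAT(0) cube complex \cite{Fa}. By Theorem~\ref{principal} this complex has infinitely many pairwise crossing hyperplanes, but being locally finite it has no infinite cube.
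\end{ex}

\begin{ex}\label{raag}
Let $S=\{k\cdot n!\mid 1\le k\le n\}$ and let $\Gamma$ be the graph on $\Z$ in which $i$ and $j$ are adjacent when $|i-j|\in S$. It has the cliques $\{0,n!,\dots,n\cdot n!\}$. The gaps in $S$ tend to infinity, so two distinct vertices have only finitely many common neighbours, and there is no infinite clique. Let $A_\Gamma$ be the right-angled Artin group with generators $a_i$, and let $G=A_\Gamma\rtimes\langle t\rangle$ with $ta_it^{-1}=a_{i+1}$. This is a torsion-free group on two generators.

The group $G$ acts on the universal cover $X$ of the Salvetti complex of $A_\Gamma$, with $t$ fixing the base vertex. It is also an ascending HNN extension of $\langle a_i\mid i\ge0\rangle$ and of $\langle a_i\mid i\le0\rangle$. Let $T_+$ and $T_-$ be the two Bass--Serre trees. Suppose that $wt^m$, with $w\in A_\Gamma$, moves the base vertex of $X\times T_+\times T_-$ by at most $R$. The trees show that $|m|\le R$ and $w\in\langle a_{-R},\dots,a_R\rangle$, and $X$ shows that $w$ has length at most $R$. So the action on the product is proper. Crossing hyperplanes of $X$ are labelled by adjacent vertices of $\Gamma$, and hence every crossing family in the product is finite.

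By Theorem~\ref{principal}, each subgroup of $G$ either has a non-abelian free subgroup or is virtually $\Z^k$. Yet $G$ contains $\Z^k$ for every $k$. The proof of Theorem~\ref{principal} shows that a proper action of $\Z^k$ requires $I(W)\ge k$, so $G$ acts properly on no finite dimensional CAT(0) cube complex. Thus Theorem~\ref{principal} covers groups to which \cite{SW} does not apply, and Theorem~\ref{trees} fails if free subgroups are allowed.
\end{ex}

\end{document}
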